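\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pic}{Pic}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}

\title[The range of the cohomology of ideals]{The range of the cohomology of ideals in normal surface singularities}
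\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a normal surface singularity, we study which integers between $0$ and $p_g$ occur as the length $q(I)$ of the first cohomology of an integrally closed ideal $I$. Let $g$ be the sum of the genera of the exceptional curves. We prove that in characteristic zero every missing value lies between $g/3$ and $g-1$, and that both bounds are sharp. In any characteristic, we give a necessary and sufficient condition on the genera and gonalities of the exceptional curves for all singularities with these curves to have no missing value.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a \emph{normal surface singularity}, by which we mean a two-dimensional excellent normal local domain with an algebraically closed coefficient field $\Bbbk$. An integrally closed $\m$-primary ideal $I$ becomes invertible on some resolution $X\to\spec A$. The length $q(I)$ of $H^1(X,I\cO_X)$ does not depend on $X$, and is at most the geometric genus $p_g(A)$ (see \cite{OWY}). We write $\Img_A(q)$ for the set of values of $q$, and $[a,b]$ for the set of integers $k$ with $a\le k\le b$. A \emph{gap} of $A$ is an element of $[0,p_g(A)]\setminus\Img_A(q)$.

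As part of the main theorem of \cite{O1}, Okuma proved that elliptic singularities have no gaps. He asked whether this is true in general, and stated it as a conjecture in \cite[2.8]{O2}. Nagy, N\'emethi and Okuma \cite[Theorem A]{NNO} proved it for complex singularities all of whose exceptional curves are rational. They also observed in \cite[\S 3]{NNO} that if the exceptional set is a single smooth curve with very negative self-intersection, then $q$ is computed on that curve. By Clifford's theorem, $p_g(A)-1$ is then a gap when the curve is not hyperelliptic and has genus at least $3$. It remains to find out when gaps occur and where they lie.

Let $C_1,\dots,C_s$ be the irrational exceptional curves on a good resolution. They do not depend on the resolution. Let $g_i$ be the genus and $\gamma_i$ the gonality of $C_i$. For a smooth projective curve $C$, let $S(C)$ be the set of the numbers $h^1(M)$, where $M$ is a line bundle on $C$ generated by global sections. We put
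\[
g(A)=g_1+\dots+g_s,\qquad \Sigma(A)=S(C_1)+\dots+S(C_s),
\]
with $\Sigma(A)=\{0\}$ if $s=0$. Our main result is the following (see Theorems~\ref{t:range}, \ref{t:crit}, \ref{t:gaps} and Examples~\ref{e:quintic}, \ref{e:trig}).

\begin{introthm}\label{t:int}
{\rm (1)} If $\Bbbk$ has characteristic zero, then every gap $k$ of $A$ satisfies
\[
g(A)/3\le k\le g(A)-1 .
\]
Both bounds are attained, and the constant $1/3$ cannot be increased even if $g(A)$ is assumed to be large.

{\rm (2)} In any characteristic, $\Sigma(A)\cup[g(A),p_g(A)]\subset\Img_A(q)$, and every maximal string of consecutive integers in $\Img_A(q)$ begins at an element of $\Sigma(A)$. If $p_g(A)=g(A)$, then $\Img_A(q)=\Sigma(A)$.

{\rm (3)} In any characteristic, fix irrational curves $C_1,\dots,C_s$ with $\gamma_1\le\dots\le\gamma_s$. All singularities with these irrational exceptional curves are free of gaps if and only if
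\[
\gamma_i\le 2+g_1+\dots+g_{i-1}\quad\text{for } 1\le i\le s.
\]
\end{introthm}

An elliptic singularity has $g(A)\le1$, and the hypothesis of \cite[Theorem A]{NNO} is $g(A)=0$. So both results are special cases of (3), and the transversality assumption of \cite{O1} is not needed for them. Another special case is that of double points (Corollary~\ref{c:mult}). Between the bounds in (1), we describe $\Img_A(q)$ as a union of intervals indexed by line bundles. We do not obtain a closed formula there. Such a formula would have to determine $S(C)$ for every curve $C$.

The blowing-up procedure used for (2) is that of \cite[\S 3]{NNO}, which we apply to arbitrary generated line bundles. Over $\C$, the inclusion $[g(A),p_g(A)]\subset\Img_A(q)$ already follows from the argument given there. The main work is for (1): we show that $S(C)$ contains every integer $0\le k<g/3$, for every curve $C$ of genus $g$. The nonzero elements of $S(C)$ are the numbers of sections of the primitive line bundles of Coppens, Keem and Martens \cite{CKM}. The closest earlier result that we know is due to Ballico \cite{Ba}. It concerns primitive pencils with $h^1$ less than the gonality, on curves whose genus is at least quadratic in the gonality.

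Section~\ref{s:pre} collects the facts on resolutions and curves that we use. Section~\ref{s:range} contains the proofs of (2) and (3), and Section~\ref{s:curves} the theorem on curves. In Section~\ref{s:gaps} we deduce (1) and give the examples.

\section{Preliminaries}\label{s:pre}

\subsection{Cohomology on resolutions}
Completion changes neither $\Img_A(q)$ nor the exceptional curves, so we assume that $A$ is complete. All resolutions $X\to\spec A$ are taken to be good, that is, the exceptional set $E=\bigcup E_j$ has simple normal crossings. A \emph{cycle} is a divisor supported on $E$, and \emph{generated} means generated by global sections. Recall that $H^2$ vanishes for coherent sheaves on $X$. For a line bundle $\cL$ and a reduced cycle $D$, put
\[
h(D,\cL)=\max\{h^1(\cL|_W)\mid W\ge0,\ \supp(W)\subset D\}.
\]
By the theorem on formal functions, $h(E,\cL)=h^1(\cL)$.

\begin{lem}\label{l:W}
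Let $W\ge0$ be a cycle with $h^1(\cO_W)=p_g(A)$.
\begin{enumerate}
\item If $\cL$ is a generated line bundle, then $h^1(\cL)=h^1(\cL|_W)$.
\item Let $\sigma\colon X'\to X$ be the blowing-up at a point of $\supp(W)$, with exceptional curve $F$. Then $W'=\sigma^*W-F$ satisfies $h^1(\cO_{W'})=p_g(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis says that $H^1(\cO_X(-W))\to H^1(\cO_X)$ is zero. A surjection $\cO_X^{\oplus N}\to\cL$ induces a surjection $H^1(\cO_X(-W))^{\oplus N}\to H^1(\cL(-W))$. Hence $H^1(\cL(-W))\to H^1(\cL)$ is zero, which gives (1). The cokernel of $\cO_{X'}(-\sigma^*W)\to\cO_{X'}(-W')$ is $\cO_{\PP^1}(-1)$, so these two sheaves have the same $H^1$. This gives (2).
\end{proof}

\subsection{Linear series on curves}
Let $C$ be a smooth projective curve of genus $g$ and gonality $\gamma$. We write line bundles on curves additively. A \emph{pencil} will mean a generated line bundle with $h^0=2$. Thus a pencil of degree $d$ has $h^1=g+1-d$. For a nontrivial generated line bundle $N$, let $C_N$ be the normalization of the image of $C$ under $|N|$. We call $N$ \emph{birational} if $C_N=C$.

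\begin{lem}\label{l:S}
If $g\ge1$, then $\{0,1,g\}\subset S(C)\subset[0,g]$. The largest element of $S(C)$ below $g$ is $g+1-\gamma$, and consecutive elements of $S(C)$ differ by at most $\gamma-1$.
\end{lem}
\begin{proof}
The bundles $\cO_C$ and $K_C$ give $g$ and $1$. Let $N$ be nontrivial and generated. Subtracting $h^0(N)-2$ points, we obtain a bundle of degree $g+1-h^1(N)$ with at least two sections. Hence $h^1(N)\le g+1-\gamma$, and equality holds for a pencil $T$ of degree $\gamma$. Since $h^0((j+1)T)>h^0(jT)$, the sequence $h^1(jT)$ goes from $g$ to $0$ in steps of at most $\gamma-1$.
\end{proof}

In the rest of this section the ground field is $\C$. We use the following classical facts; see \cite{ACGH} for the first three and \cite{Ka} for the last.

\begin{enumerate}
\item[(C1)] We have $\gamma\le(g+3)/2$. For $n\le g+1$, every component of $W^1_n(C)$ and of $G^1_n(C)$ has dimension at least $2n-g-2$. The tangent space to $G^1_n(C)$ at a base point free series with line bundle $N$ has dimension $h^0(2N)-3$.
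\item[(C2)] (General position.) Let $N$ be generated and birational, and let $B$ be a general effective divisor of degree $b$. Then $N-B$ is generated if $b\le h^0(N)-2$, and birational if $b\le h^0(N)-3$. A general line bundle of degree at least $g+2$ is nonspecial, generated and birational.
\item[(C3)] (Castelnuovo--Severi.) Let $C\to C'$ be a covering of degree $m$ of a curve of genus $g'$. If a function of degree $d$ generates $\C(C)$ over $\C(C')$, then $g\le mg'+(m-1)(d-1)$.
\item[(C4)] The field $\C(C)$ has only countably many subfields of positive genus over $\C$.
\end{enumerate}

\begin{lem}\label{l:count}
There are only countably many subfields $\C(C_N)\subset\C(C)$ with $N$ generated and $h^0(N)\ge3$.
\end{lem}
\begin{proof}
By (C4) we may assume that $C_N=\PP^1$. Then $N=jT$ with $j\ge2$, where $T$ is the pull-back of $\cO(1)$. All sections of $jT$, and hence of $2T$, come from $\PP^1$. So $h^0(2T)=3$, and $|T|$ is an isolated point of $G^1_{\deg T}(C)$ by (C1).
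\end{proof}

We also need a special case of the linear form of Kneser's theorem.

\begin{thm}[Hou--Leung--Xiang \cite{HLX}]\label{t:kneser}
Let $F\subset F'$ be a finite separable field extension with no intermediate field other than $F$ and $F'$. Let $U,V\subset F'$ be nonzero $F$-subspaces, and let $UV$ be the span of their products. If $UV\ne F'$, then $\dim UV\ge\dim U+\dim V-1$.
\end{thm}

\section{The range of the invariant $q$}\label{s:range}

In this section the characteristic is arbitrary. For a generated line bundle $\cL$ on a resolution, put
\[
a(\cL)=\sum_{i=1}^s h^1(\cL|_{C_i}).
\]
Since $\cL\to\bigoplus\cL|_{C_i}$ has a cokernel of finite length, $a(\cL)\le h^1(\cL)$. Our aim is the following description of the range.

\begin{thm}\label{t:range}
Let $\cL$ run through the generated line bundles on all resolutions of $\spec A$. Then $a(\cL)$ runs through $\Sigma(A)$, and
\begin{equation}\label{eq:range}
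\Img_A(q)=\bigcup_{\cL}\,[a(\cL),h^1(\cL)].
\end{equation}
In particular, Theorem~\ref{t:int} {\rm(2)} holds.
\end{thm}

\begin{prop}\label{p:real}
If $\cL$ is a generated line bundle on $X$ and $D$ is a reduced cycle, then $h(D,\cL)\in\Img_A(q)$.
\end{prop}
\begin{proof}
First let $D=E$. A nonzero section of $\cL^{-1}(-E)$ gives $\cL\cong\cO_X(-Z-B)$, where $Z\ge E$ is a cycle and $B\ge0$ has no exceptional component. After blowing up, we may assume that $E+B$ has simple normal crossing support. Take $W$ as in Lemma~\ref{l:W}. If a branch of $B$ meets a component of multiplicity $m>0$ in $W$, we blow up the intersection point. The branch then meets a component of multiplicity $m-1$ in $W'$. Repeating this, we may assume that $B$ is disjoint from $\supp(W)$.

The ideal $I=H^0(\cO_X(-Z))$ is integrally closed and $\m$-primary, and it generates $\cO_X(-Z)$ outside $B\cap E$. Hence it becomes invertible on a resolution $X'$ obtained by blowing up points over $B\cap E$, and $I\cO_{X'}|_W\cong\cL|_W$. Lemma~\ref{l:W} (1), applied on $X$ and on $X'$, gives $q(I)=h^1(\cL)$.

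Now let $D\ne E$. Since $A$ is complete, for each $E_j\not\le D$ there is a curve $H_j$ meeting $E$ only at a general point of $E_j$. Put $H=\sum H_j$. As $H$ is affine, the maps $H^1(\cO_X((n-1)H))\to H^1(\cO_X(nH))$ are surjective, and hence bijective for large $n$. For such $n$, all sections of $\cO_H(nH)$ lift to $X$, so $\cO_X(nH)$ is generated. It is therefore the pull-back of an ample bundle under a birational morphism $\phi\colon X\to Y$ which contracts exactly $D$. By Serre vanishing, the Leray spectral sequence and the theorem on formal functions,
\[
h^1(\cL(tnH))=\ell_A(R^1\phi_*\cL)=h(D,\cL)\quad\text{for } t\gg0 .
\]
We conclude by applying the first case to $\cL(tnH)$.
\end{proof}

For $\cL=\cO_X$ over $\C$, the next lemma is contained in \cite[\S 3]{NNO}.

\begin{lem}\label{l:down}
Let $\cL$ be generated, and let $D\ge\sum C_i$ be a reduced cycle with $h(D,\cL)>a(\cL)$. Then there are a sequence of blowing-ups $\sigma\colon X'\to X$ and a reduced cycle $D'\ge\sum C_i$ on $X'$ such that $h(D',\sigma^*\cL)=h(D,\cL)-1$.
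\end{lem}
\begin{proof}
Consider the space of polar parts
\[
\Omega(D,\cL)=\bigcup_{\supp(W)\subset D}H^0\bigl(\cO_W(K_X+W)\otimes\cL^{-1}\bigr).
\]
By duality its dimension is $h(D,\cL)$. Let $\sigma$ be a sequence of blowing-ups over a point of $D$. Then the pull-back $\Omega(D,\cL)\to\Omega(\sigma^{-1}(D),\sigma^*\cL)$ is injective. It is bijective because $h^1(\sigma^*\cL|_{\sigma^*W})=h^1(\cL|_W)$ for all $W$. So it suffices to find $\sigma$ and a $\sigma$-exceptional curve $F$ such that the elements with no pole along $F$ form a hyperplane. We then take $D'=\sigma^{-1}(D)-F$. Below, $\theta$ is a local generator of $\cO_X(K_X)\otimes\cL^{-1}$.

Suppose that the maximal order of pole along some component $E_1\le D$ is $m\ge2$. Take a general point $p\in E_1$ and parameters $x,y$ at $p$ with $E_1=\{x=0\}$. Blow up $m-1$ times along the strict transform of $\{y=0\}$, and let $F$ be the last curve. It has multiplicity $1$ in $\sigma^*E_1$ and $m-1$ in $K_{X'/X}$. Thus $ux^{-m}\theta$ has a pole along $F$ if and only if $u(p)\ne0$, and we are done.

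Otherwise $\Omega(D,\cL)=H^0(\omega_D\otimes\cL^{-1})$. The sections vanishing at all nodes of $D$ form the space $\bigoplus_{E_j\le D}H^0(\omega_{E_j}\otimes\cL^{-1})$. Its dimension is $a(\cL)$, since $\cL$ has nonnegative degree on the rational components. Hence some section does not vanish at some node $p=\{x=y=0\}$. Let $F$ be the exceptional curve of the blowing-up at $p$. Again, $u(xy)^{-1}\theta$ has a pole along $F$ if and only if $u(p)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
The inclusion $\subset$ in \eqref{eq:range} is clear. For the other one, start with $D=E$, apply Lemma~\ref{l:down} repeatedly, and use Proposition~\ref{p:real} at each step.

Clearly $a(\cL)\in\Sigma(A)$. Conversely, let $M_i$ be a generated line bundle on $C_i$ for each $i$. Write $M_i=f_i^*\cO_{\PP^1}(1)$ with $0\ne f_i\in\Bbbk(C_i)$, possibly constant. By the approximation theorem for valuations, there is a rational function $f$ on $X$ which restricts to $f_i$ on each $C_i$. After blowing up, $f$ is a morphism to $\PP^1$, and $\cL=f^*\cO(1)$ satisfies $\cL|_{C_i}\cong M_i$.

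The bundle $\cO_X$ contributes $[g(A),p_g(A)]$ to \eqref{eq:range}. If $k\in[a(\cL),h^1(\cL)]$ and $k-1\notin\Img_A(q)$, then $k=a(\cL)\in\Sigma(A)$. Finally, let $p_g(A)=g(A)$. We may blow up so that the $C_i$ are disjoint, and then Lemma~\ref{l:W} (1) with $W=\sum C_i$ gives $h^1(\cL)=a(\cL)$.
\end{proof}

\begin{lem}\label{l:exist}
Any irrational curves $C_1,\dots,C_s$ are the irrational exceptional curves of a singularity with $p_g(A)=g(A)$.
\end{lem}
\begin{proof}
Join the curves into a nodal chain $E$ and embed it in a smooth projective surface \cite{KA}. Blow up general points of $E$ until its strict transform satisfies $-EC_i\ge2g_i+2$ for all $i$. Then $E$ is negative definite, so it contracts to a point of a normal algebraic space \cite{Ar}. Let $A$ be the complete local ring at this point. Since $H^1(\cO_E(-nE))=0$ for all $n\ge1$, we have $p_g(A)=h^1(\cO_E)=g(A)$.
\end{proof}

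\begin{thm}\label{t:crit}
Let $C_1,\dots,C_s$ be irrational curves with $\gamma_1\le\dots\le\gamma_s$, and put $G_i=g_1+\dots+g_i$. The following are equivalent.
\begin{enumerate}
\item $\Img_A(q)=[0,p_g(A)]$ for every $A$ with irrational exceptional curves $C_1,\dots,C_s$.
\item $S(C_1)+\dots+S(C_s)=[0,G_s]$.
\item $\gamma_i\le G_{i-1}+2$ for all $i$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{t:range} and Lemma~\ref{l:exist}, (1) and (2) are equivalent. If (3) holds, then $[0,G_{i-1}]+S(C_i)=[0,G_i]$ by Lemma~\ref{l:S}, and (2) follows.

Suppose that $\gamma_i\ge G_{i-1}+3$ for some $i$, and that (2) holds. Then there are $k_j\in S(C_j)$ with $\sum(g_j-k_j)=G_{i-1}+1$. For $j\ge i$, the term $g_j-k_j$ is either zero or at least $\gamma_j-1\ge G_{i-1}+2$, so it is zero. The other terms add up to at most $G_{i-1}$, a contradiction.
\end{proof}

\begin{cor}\label{c:mult}
If $A$ has multiplicity $e\ge2$, then consecutive elements of $\Img_A(q)$ differ by at most $e-1$. In particular, a double point has no gaps.
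\end{cor}
\begin{proof}
A minimal reduction $(x,y)$ of $\m$ makes $A$ finite of degree $e$ over $\Bbbk[[x,y]]$. The valuation of $C_i$ restricts to that of an exceptional curve over this regular ring, and such a curve is rational. Hence $\gamma_i\le e$. Now apply Lemma~\ref{l:S} and Theorem~\ref{t:int} (2).
\end{proof}

\section{Generated line bundles on curves}\label{s:curves}

This section is devoted to the following theorem.

\begin{thm}\label{t:curve}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic zero. Then $S(C)$ contains every integer $k$ with $0\le k<g/3$.
\end{thm}

By the Lefschetz principle we may work over $\C$. We argue by contradiction, and so make the following assumption throughout the section.

\begin{ass}
We have $k\ge1$, $g\ge3k+1$ and $k\notin S(C)$.
\end{ass}

Put $n=g+1-k$, so that $n\ge2k+2$. A line bundle of degree at most $n$ with at least two sections has $h^1\ge k$. There is no pencil of degree $n$, and $\gamma\le n$ by (C1). Let $d$ be the largest degree of a pencil of degree less than $n$, and put $r=n-d>0$. Let $\cW$ be a component of $W^1_d(C)$ containing a pencil, and put $w=\dim\cW$. Fix a very general $L\in\cW$, and let $f\colon C\to\PP^1$ be its morphism. Note that $h^1(L)=k+r$.

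We first show that $f$ does not factor. Then we deform $f$ to a function of larger degree, which will contradict the choice of $d$.

\begin{lem}\label{l:max}
\begin{enumerate}
\item Let $N$ be nontrivial and generated, with $h^1(N)\ge k$. Let $m''$ be the degree of $C\to C_N$, $g''$ the genus of $C_N$, and $N''$ the hyperplane bundle on $C_N$. Then
\[
\deg N-m''(h^0(N)-2)=m''(g''+1-h^1(N''))\le d .
\]
\item Let $F\ge0$ have degree $r$, with $h^0(L+F)=2$. Then every point of $W^1_n(C)$ near $L+F$ has the form $L_1+F_1$, with $L_1\in\cW$ near $L$ and $F_1\ge0$.
\item $w\ge d-k-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $B$ be a general effective divisor of degree $h^0(N)-2$ on $C_N$. By (C2) and $H^0(N)=H^0(N'')$, the pull-back of $N''-B$ is a pencil on $C$. It has $h^1\ge h^1(N)\ge k$, so its degree is at most $n$, and hence at most $d$.

(2) A nearby point has $h^0=2$ and at most $r$ base points. By the choice of $d$ it has exactly $r$ base points, so its moving part is near $L$.

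(3) Apply (2) to a general $F$. By (C1), $w+r\ge2n-g-2=n-k-1$.
\end{proof}

\subsection{Coverings}
In this subsection $\pi\colon C\to C'$ denotes a covering of degree $m$, and $g'$ is the genus of $C'$.

\begin{lem}\label{l:nonsp}
Let $L=\pi^*L'$, where $L'$ is a pencil. Let $N'$ be the general member of an irreducible family of line bundles on $C'$. Assume that $N'$ is generated and birational, and that $h^1(\pi^*N')\ge k$. Assume also that for general $p\in C'$ the family contains a bundle $L'+R'$ with $R'\ge p$. Then $\pi$ factors through $C''=C_{\pi^*N'}$, and the pull-back $L''$ of $L'$ to $C''$ is a nonspecial pencil.
\end{lem}
\begin{proof}
Since $N'$ is birational, $\pi$ factors through $C''$. Since $h^0(L)=2$, the bundle $L''$ is a pencil. By Lemma~\ref{l:max} (1),
\[
m''(g''+1-h^1(N''))\le d=m''(g''+1-h^1(L'')),
\]
so $h^1(N'')\ge h^1(L'')$. There are only finitely many curves between $C$ and $C'$, so semicontinuity gives $h^1(N'')\le h^1(L''+R'')$, where $R''$ is the pull-back of $R'$. As $R''$ contains a general point, $h^1(L''+R'')<h^1(L'')$ unless $h^1(L'')=0$.
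\end{proof}

\begin{lem}\label{l:triple}
If $m=3$ and $3g'\le k-3$, then $C$ has a pencil of degree at most $d$ whose morphism does not factor through $\pi$.
\end{lem}
\begin{proof}
Suppose not. Then for every line bundle $N$ with $h^1(N)\ge k$, the ratios of sections of $N$ lie in $\C(C')$. Indeed, we may remove the base points of $N$. The pencils $N''-B$ in the proof of Lemma~\ref{l:max} (1) then generate $\C(C_N)$ as $B$ varies, because two points separated by $|N''|$ are separated by $|N''-B|$ for general $B$.

Write $\pi_*\cO_C=\cO_{C'}\oplus\cE^\vee$, where $\deg\cE=g+2-3g'$. Put $\cF=K_{C'}\otimes\cE\subset\pi_*K_C$ and $\mu=k+g'-1$. For $M\in\pic^\mu(C')$ we have $h^1(K_C-\pi^*M)\ge h^0(M)\ge k$, and
\[
\chi:=\chi(\cF(-M))=g-2k-3g'+2\ge6 .
\]
Hence all maps $M\to\cF$ factor through a single line subbundle $P_M\subset\cF$. For $p,p'\in C'$, both $P_M$ and $P_{M+p-p'}$ contain the image of a nonzero map $M+p\to\cF$. Therefore $P=P_M$ does not depend on $M$.

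Put $Q=\cF/P$ and $b=\deg Q-\mu$. Since $h^0(P-M)\ge\chi>0$ for general $M$, we have $\chi(P-M)\ge\chi$. Thus $\chi(Q-M)\le0$, that is, $b\le g'-1$.

A lower bound for $b$ comes from Maroni's argument. Put $\Lambda=Q-K_{C'}$, so that $\Lambda^{-1}$ is a subbundle of $\cE^\vee$. The squaring map $\Lambda^{-2}\to\pi_*\cO_C/(\cO_{C'}\oplus\Lambda^{-1})$ is nonzero, because a cubic extension has no element of degree two. Hence $3\deg\Lambda\ge\deg\cE\ge3(k+1-g')$, which gives $b\ge0$.

Now $\deg(K_{C'}-P+Q)=2b-\chi<2g'-2$, so $h^1(P-Q)\le b$ by Clifford's theorem. Take $M=Q-B$, where $B$ is a general effective divisor of degree $b$. Then $h^1(P-M)=0$, and the section of $Q-M=\cO(B)$ lifts to $\cF(-M)$. The lift does not factor through $P$, a contradiction.
\end{proof}

\begin{lem}\label{l:cover}
If $L=\pi^*L'$ for a nonspecial pencil $L'$, then $m>r$.
\end{lem}
\begin{proof}
Suppose that $m\le r$, and take $m$ minimal. We have $d=m(g'+1)$, and $m\ge2$ because $L$ is special. Let $N'\in\pic^e(C')$ be general, where $e\ge g'+2$. By Lemma~\ref{l:nonsp} and the minimality of $m$,
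\begin{equation}\label{eq:pull}
h^1(\pi^*N')\ge k\quad\Longrightarrow\quad h^0(\pi^*N')=h^0(N')=e+1-g'.
\end{equation}
If $m=2$, take $e=n-1-g'\ge g'+3$. Then $h^1(\pi^*N')=k+h^0(\pi^*N')-h^0(N')$ by Riemann--Roch, and \eqref{eq:pull} gives $k\in S(C)$. So $m\ge3$.

Now take $e=\lfloor n/m\rfloor\ge g'+2$. Then $h^1(\pi^*N')\ge k+n-me$. Hence $h^0(\pi^*N'+F)=e+1-g'$ for a general $F\ge0$ of degree $n-me$. Add $F$ as base locus to a base point free $g^1_{me}$ in $|\pi^*N'|$, and choose a component of $G^1_n(C)$ through the resulting point. The moving part of its general member has some degree $\nu$ with $me\le\nu\le n$, and its line bundle $N$ satisfies
\[
z:=h^0(N)-2\le e-g'-1 .
\]
By (C1), these moving parts form a family of dimension at least $\nu-k-1$. By Lemma~\ref{l:max} (1),
\[
m''z\ge\nu-d\ge m(e-g'-1)>0 .
\]
Thus $z\ge1$ and $m''\ge m$. By Lemma~\ref{l:count}, the general members of the family are pulled back from one and the same curve $C_N$. Applying (C1) on that curve, we obtain
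\[
\nu-k-1\le h^0(2N'')-3\le h^0(N'')+\deg N''-3\le z+\nu/m-1 .
\]
So $(m-1)e\le k+z$, and therefore
\begin{equation}\label{eq:me}
(m-2)e+g'+1\le k .
\end{equation}
It follows that $m(e+1)>n\ge2k+2\ge2(m-2)e+4$, that is, $(m-4)(e-1)<0$. Hence $m=3$ and $3e\ge2k$, and \eqref{eq:me} gives $3g'\le k-3$. By Lemma~\ref{l:triple} and (C3), we have $g\le3g'+2(d-1)=9g'+4<3k$, a contradiction.
\end{proof}

\begin{prop}\label{p:prim}
We have $r<d$ and $h^1(2L)<k$, and there is no field strictly between $\C(f)$ and $\C(C)$.
\end{prop}
\begin{proof}
Lemma~\ref{l:cover} with $\pi=f$ gives $r<d$. Thus $2d>n\ge2k+2$, and $w\ge1$ by Lemma~\ref{l:max} (3).

Suppose that there is an intermediate field, and let $\C(C')$ be a minimal one. Write $L=\pi^*L'$, where $m\ge2$. Since $h^0(L)=2$, we have $g'>0$. Since $L$ is very general, (C4) shows that $L'$ moves in a family of pencils of dimension $w$ on $C'$. So $t=h^0(2L')-3$ satisfies $w\le t<\deg L'$. In particular $h^0(2L')\ge4$, and $2L'$ is birational by the minimality of $C'$.

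Consider the family of bundles $N'=2L'-B$, where $B\ge0$ has degree $t$. Its general member is generated and birational by (C2), and
\[
d+m\le\deg\pi^*N'=2d-mt\le2(d-w)\le2k+2\le n .
\]
Thus $m\le r$ and $h^1(\pi^*N')\ge k$. Taking $B$ inside a general member of $|L'|$, we see that Lemma~\ref{l:nonsp} applies. Its conclusion contradicts Lemma~\ref{l:cover}.

Finally, $h^0(2L)\ge w+3\ge4$, so $2L$ is birational. Since $g+1-h^1(2L)>g+1-h^1(L)=d$, Lemma~\ref{l:max} (1) shows that $h^1(2L)<k$.
\end{proof}

\subsection{Deformation of the pencil}
Put $n_j=h^1((j-1)L)-h^1(jL)$. Then $n_1=d-1$, and $n_j>0$ if and only if $(j-1)L$ is special. We have $w+3\le h^0(2L)=d+2-n_2$, so $n_2\le k$ by Lemma~\ref{l:max} (3). Put
\[
\ep=k-n_2\ge0,\qquad\text{so that}\quad h^1(2L)=r+\ep .
\]
The first step below is an infinitesimal form of Castelnuovo's argument; compare its use for families of linear series in \cite{AH}.

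\begin{lem}\label{l:num}
We have $n_3\ge3\ep+3$ and $r\ge n_3+\ep+1$.
\end{lem}
\begin{proof}
\emph{Step 1.} We show that for $j\ge1$,
\begin{equation}\label{eq:drop}
n_{j+1}>0\quad\Longrightarrow\quad n_{j+1}\le n_j-w .
\end{equation}
We may assume that the polar divisor $D$ of $f$ is reduced. Let $\cA_j\subset\C(C)$ be the $\C(f)$-span of $H^0(\cO(jD))$. The splitting of $f_*\cO_C$ shows that
\[
\dim_{\C(f)}\cA_j=h^0(jL)-h^0((j-1)L)=d-n_j .
\]
The functions near $f$ whose pencils lie in $\cW$ form a manifold of dimension $w+3$. Its tangent space $T$ at $f$ is a subspace of $H^0(\cO(2D))$. Let $\cY$ be the $\C(f)$-span of $T$. Since $\dim\cA_2=h^0(2L)-2$, we have $\dim\cY\ge w+1$.

Let $f_\tau$ be an arc in this manifold with $f_0=f$, and let $D_\tau$ be the polar divisor of $f_\tau$. Since $L$ is general, any $u\in H^0(\cO(jD))$ extends to a family $u_\tau\in H^0(\cO(jD_\tau))$. Write $u_\tau=f_\tau^jv_\tau$, where $v_\tau$ is holomorphic near $D$. Differentiating at $\tau=0$, we find that
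\[
\dot u\qquad\text{and}\qquad f\dot u-j\dot fu=f^{j+1}\dot v
\]
both lie in $H^0(\cO((j+1)D))$. Hence $\dot fu\in\cA_{j+1}$. Thus $\cY\cA_j\subset\cA_{j+1}$, and \eqref{eq:drop} follows from Theorem~\ref{t:kneser} and Proposition~\ref{p:prim}.

\emph{Step 2.} We show that $w\ge\ep+2$ and $w\ge2\ep+1$. Since $h^1(2L)\le k-1$, we have $d-1=g-n_2-h^1(2L)\ge k+\ep+2$. With Lemma~\ref{l:max} (3), this gives the first inequality.

The divisor $D$ imposes $z=d-n_2$ conditions on $|2L|$, and $z\le d-r$ because $h^1(2L)\le k$. So there is $B\le D$ of degree $d-r$ with $h^0(2L-B)=2$. The effective divisors $B_1$ of degree $d-r$ with $h^0(2L-B_1)\ge2$ form a determinantal locus. Its dimension at $B$ is at least
\[
(d-r)-2(d-r-z)=n-2n_2\ge2\ep+2 .
\]
For $B_1$ near $B$ in this locus, Lemma~\ref{l:max} (2) gives $2L-B_1=L_1+F_1$ with $L_1\in\cW$ near $L$. Then $B_1+F_1\in|2L-L_1|$, and this system has dimension at most one by semicontinuity. Hence $2\ep+2\le w+1$.

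\emph{Step 3.} Since $h^1(2L)>0$, we have $0<n_3\le n_2-w$. As $d-1\le k+w$,
\[
h^1(3L)=g-(d-1)-n_2-n_3\ge g-k-2n_2\ge2\ep+1 .
\]
If $n_5=0$, then $n_4=h^1(3L)$. If $n_5>0$, then $n_4>w$ by \eqref{eq:drop}. In both cases $n_4\ge2\ep+1$. Therefore $n_3\ge n_4+w\ge3\ep+3$, and $r=n_3+h^1(3L)-\ep\ge n_3+\ep+1$.
\end{proof}

Let $U=H^0(K_C-2L)$, a space of dimension $r+\ep$. For $p\in C$, let $v(p)\in U^*$ be the evaluation at $p$ in a local trivialization. A \emph{relation} on a finite set $R\subset C$ is an equality $\sum_{p\in R}b_pv(p)=0$. We call it \emph{full} if all $b_p$ are nonzero.

\begin{lem}\label{l:R}
There is a finite set $R\subset C$, disjoint from the base locus of $U$, which carries a full relation and satisfies
\[
2(\nu+\ep)<\#R\le r,
\]
where $\nu$ is the dimension of the space of relations on $R$.
\end{lem}
\begin{proof}
For a subspace $U'\subset U$, call a finite set a \emph{circuit} if it is minimal among the sets imposing dependent conditions on $U'$. A fibre of $f$ imposes $n_3<d$ conditions on $U$. Let $\ell(U')\le n_3+1$ be the least size of a circuit in a general fibre. It does not increase when $U'$ becomes smaller.

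We claim that if a general fibre imposes at least three conditions on $U'$, then it contains a circuit of size $\max\{4,\ell(U')\}$. The monodromy group of $f$ preserves the dependent subsets of a general fibre, and it is primitive by Proposition~\ref{p:prim}. Hence the points of the fibre have distinct images under the map given by $U'$, and $\ell(U')\ge3$. Suppose that $\ell(U')=3$, and consider the maximal collinear subsets of the fibre with at least three points. They are proper subsets and are permuted by the monodromy, so two of them meet. Two further points from each of these two form a circuit of size $4$. This proves the claim.

Put $U_0=U$. Given $U_{i-1}$, choose a circuit $P_i$ for $U_{i-1}$ of size $\ell_i=\max\{4,\ell(U_{i-1})\}$ in a new general fibre. Let $U_i\subset U_{i-1}$ be the subspace vanishing on $P_i$. Stop at the first $\nu$ with $\sum_{i\le\nu}(\ell_i-2)>2\ep$. For $j<\nu$ we have $j\le\ep$, and $U_j$ has codimension $\sum_{i\le j}(\ell_i-1)\le3\ep$ in $U$. As $n_3\ge3\ep+3$, the claim applies at every step.

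Put $R=\bigcup P_i$. Each $P_i$ adds exactly one relation, and this relation involves every point of $P_i$. So the relations on $R$ form a space of dimension $\nu$, a general one is full, and $\#R>2(\nu+\ep)$. If $\nu=1$, then $\#R\le n_3+1\le r$. If $\nu\ge2$, put $\alpha=\nu-1\ge1$ and $\beta=\ell_\nu-2\ge2$. Since the $\ell_i$ do not increase, $\alpha\beta\le2\ep$. Using $(\alpha-1)(\beta-2)\ge0$ and Lemma~\ref{l:num}, we get
\[
\#R\le2\ep+2\alpha+\beta+2\le2\ep+\alpha\beta+4\le4\ep+4\le r .\qedhere
\]
\end{proof}

\begin{lem}\label{l:Rstar}
There is a nonempty set $R^*$ of at most $r$ points, disjoint from the base locus of $U$, which carries a full relation and satisfies $H^0(K_C-2L-2R^*)=0$.
\end{lem}
\begin{proof}
Add general points to $R$ until it has $r$ points. Since $r\le\dim U$, no new relations appear. Consider the germ
\[
\Bigl\{(x,b)\in C^r\times\C^r\Bigm|\sum b_iv(x_i)=0\Bigr\}
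\]
at the point given by this set and a full relation on $R$. Each component has dimension at least $2r-\dim U=r-\ep$. Take a general point $(x^*,b^*)$ of a component. Put
\[
J=\{i\mid b_i^*\ne0\},\qquad R^*=\{x_i^*\mid i\in J\},\qquad\rho=\#J\ge\#R .
\]
On this component, $b_i=0$ for $i\notin J$. By semicontinuity, the fibres of its projection to $C^J$ have dimension at most $r-\rho+\nu$. Hence the image of a neighbourhood of $(x^*,b^*)$ is a manifold $\Delta\subset C^J$ of codimension $c\le\nu+\ep$. A local section over $\Delta$ gives invertible holomorphic functions $b_i(x)$, $i\in J$, with $\sum_{i\in J}b_i(x)v(x_i)=0$ on $\Delta$. We extend them to a neighbourhood in $C^J$ of the point $o=(x_i^*)_{i\in J}$.

Suppose that $0\ne\omega\in U$ vanishes at $x_i^*$ to order $e_i\ge2$ for each $i\in J$. The function $\Phi=\sum_{i\in J}b_i(x)\omega(x_i)$ vanishes on $\Delta$. In suitable coordinates $\Phi=\sum y_i^{e_i}$, so $o$ is an isolated critical point. On the other hand, write $\Delta=\{u_1=\dots=u_c=0\}$, where the $u_j$ are part of a coordinate system, and $\Phi=\sum u_jh_j$. Then $h_j(o)=0$ for all $j$, because $d\Phi(o)=0$. So the critical locus contains the germ $\{u=h=0\}$, which has dimension at least $\rho-2c>0$. This is a contradiction.
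\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curve}]
Write $R^*=\{x_1^*,\dots,x_\rho^*\}$. We may assume that the polar divisor $D=\sum p_i$ of $f$ is reduced and disjoint from $R^*$. Choose a local coordinate $\zeta$ at each of these points. For a nearby point $x$, let $\kappa(x)\in H^0(K_C)^*$ be the functional $\omega\mapsto(\omega/d\zeta)(x)$. There is a function with principal parts $c_j/(\zeta-x_j)$ if and only if $\sum c_j\kappa(x_j)=0$. In particular $\sum a_i\kappa(p_i)=0$, where $a_i\ne0$ are the coefficients of the principal parts of $f$. Consider the equation
\begin{equation}\label{eq:ML}
\frac1\tau\sum_{i=1}^d(a_i+\tau\alpha_i)\,\kappa(p_i+\tau\xi_i)+\sum_{j=1}^\rho b_j\kappa(x_j)=0
\end{equation}
in the unknowns $(\alpha,\xi,b,x)$. Its left side is holomorphic at $\tau=0$. There the first term becomes $\sum(\alpha_i\kappa(p_i)+a_i\xi_i\kappa'(p_i))$, which runs through the annihilator of $U=H^0(K_C-2D)$. So a full relation on $R^*$ gives a solution for $\tau=0$, with $x=x^*$ and all $b_j\ne0$. At this solution, the image of the differential in $(\alpha,\xi,b,x)$ is the annihilator of $H^0(K_C-2D-2R^*)=0$. By the implicit function theorem, \eqref{eq:ML} has a solution depending holomorphically on $\tau$.

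We obtain functions $f_\tau$ with $f_0=f$, depending holomorphically on $\tau$ away from $D\cup R^*$. For small $\tau\ne0$, the degree of $f_\tau$ is $d+\rho$, and $d<d+\rho\le n$. Put $N_\tau=f_\tau^*\cO(1)$. By the choice of $d$, we have $h^0(N_\tau)\ge3$. Since $N_\tau$ tends to $L+R^*$, and $R^*$ contains no base point of $|K_C-L|$,
\[
k\le h^1(N_\tau)\le h^1(L+R^*)<h^1(L)=g+1-d .
\]
Hence $N_\tau$ is not birational, by Lemma~\ref{l:max} (1). By Lemma~\ref{l:count}, a single proper subfield of $\C(C)$ contains $f_\tau$ for uncountably many $\tau$. By analytic continuation it contains $f_\tau$ for all $\tau$, including $\tau=0$. By Proposition~\ref{p:prim} this subfield is $\C(f)$. Then $d$ divides $d+\rho$, which is impossible because $0<\rho\le r<d$.
\end{proof}

\section{Which values can be missing?}\label{s:gaps}

We now assume that $\Bbbk$ has characteristic zero. Let $\bar g$ be the sum of the two largest of the genera $g_i$, and put $\bar g=g(A)$ if $s\le1$. Since $\bar g\le g(A)$, the next theorem implies the inequalities of Theorem~\ref{t:int} (1).

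\begin{thm}\label{t:gaps}
Every gap $k$ of $A$ satisfies $g(A)-2\bar g/3\le k\le g(A)-1$.
\end{thm}
\begin{proof}
By Theorem~\ref{t:int} (2), it suffices to show that $\Sigma(A)$ contains every integer $k$ with $0\le k<g(A)-2\bar g/3$. For $s=0$ there is nothing to prove, and for $s=1$ this is Theorem~\ref{t:curve}. So let $s\ge2$.

Let $a_i\ge1$ be maximal with $[0,a_i]\subset S(C_i)$. Then $g_i\le3(a_i+1)$ by Theorem~\ref{t:curve}. We claim that there is $b_i\in S(C_i)$ with
\[
g_i/3\le b_i\le2a_i+1 .
\]
If $3a_i\ge g_i$, take $b_i=a_i$. Otherwise $g_i\ge4$, and $a_i<(g_i-1)/2\le g_i+1-\gamma_i$ by (C1). Let $b_i$ be the element of $S(C_i)$ following $a_i$. By Lemma~\ref{l:S}, $b_i\le a_i+\gamma_i-1$ and $b_i\le g_i+1-\gamma_i$. Hence $2b_i\le a_i+g_i\le4a_i+3$, and the claim follows.

Number the curves so that $\bar g=g_1+g_2$ and $a_2\le a_1$, and put $c=a_1+b_2$. Then $c+1\ge\bar g/3$, and
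\[
S(C_1)+S(C_2)\supset[0,a_1+a_2]\cup[b_2,a_1+b_2]\supset[0,c].
\]
For $i\ge3$, consecutive elements of $S(C_i)$ differ by at most $\gamma_i-1\le\lceil g_i/2\rceil\le c+1$. Therefore $\Sigma(A)\supset[0,c+g(A)-\bar g]$.
\end{proof}

Both bounds are attained by a single hypersurface singularity.

\begin{ex}\label{e:quintic}
Let $A=\C[[x,y,z]]/(x^5+y^5+z^5)$. The exceptional curve $C$ of the minimal resolution is a plane quintic, $g(A)=6$ and $p_g(A)=10$. We show that the gaps of $A$ are exactly $2=g(A)/3$ and $5=g(A)-1$.

Let $H$ be the hyperplane bundle, so that $K_C=2H$. The gonality is $4$, and the pencils of degree $4$ are the bundles $H-p$. Suppose that $M$ is generated and $h^1(M)=2$. Then $\deg(K_C-M)=7-h^0(M)\ge4$. If $h^0(M)=3$, then $M=H+p$, which has a base point. If $h^0(M)=2$, then $\deg M=5$ and $M\ne H$. The base point free pencil trick gives $h^0(M+H)\ge6$, so $M+H=K_C$, which is absurd. With Lemma~\ref{l:S} we obtain $S(C)=\{0,1,3,6\}$.

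Let $\cL$ be a generated line bundle on a resolution, and put $M=\cL|_C$. In the notation of Lemma~\ref{l:down}, multiplication by a section of $\cL$ maps $\Omega(E,\cL)$ to
\[
\Omega(E,\cO_X)=\bigoplus_{j\ge0}H^0(K_C-jH),
\]
where the $j$-th summand has poles of order $j+1$ along $C$. Since $\cL$ is generated, a nonzero element of $\Omega(E,\cL)$ has a pole of some order $j+1\ge1$ along $C$, and its leading coefficient lies in $H^0(K_C-jH-M)$. Hence
\[
h^1(M)\le h^1(\cL)\le\sum_{j\ge0}h^1(M+jH).
\]
We have $h^0(P+H)\ge h^0(P)+2$ whenever $P$ is effective. So the sum is at most $1$ if $h^1(M)\le1$, and at most $4$ if $h^1(M)=3$. Thus $2$ and $5$ are gaps. Since $q(\m)=4$, Theorem~\ref{t:int} (2) shows that there are no others.

A singularity with the same curve and $p_g=6$ has the gaps $2$, $4$ and $5$. So the set of gaps is not determined by the exceptional curves.
\end{ex}

The constant $1/3$ is also optimal in large genus.

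\begin{ex}\label{e:trig}
Let $t\ge2$, and let $C$ be the smooth model of $y^3=x^{3t}-1$. It has genus $g=3t-2$. Let $f\colon C\to\PP^1$ be given by $x$, and put $T=f^*\cO(1)$. Since $f_*\cO_C=\cO\oplus\cO(-t)\oplus\cO(-2t)$, we have $h^1(jT)\ge t+2$ for $j\le t-2$, and $h^1(jT)\le t$ for $j\ge t-1$.

Let $M$ be a generated line bundle which is not a multiple of $T$. Then $f_*M=\bigoplus\cO(e_i)$ with $e_1\le e_2\le e_3$ and $e_2\ge0$. Multiplication by $y$ maps $f_*M$ to $(f_*M)(t)$ and preserves no subbundle of rank two. Hence $e_1+t\ge e_2\ge0$, and $h^1(M)\le t-1$.

Thus $t+1\notin S(C)$. By Lemma~\ref{l:exist} and Theorem~\ref{t:int} (2), there is a singularity $A$ with $g(A)=3t-2$ which has the gap $(g(A)+5)/3$.
\end{ex}

Theorem~\ref{t:gaps} shows that $A$ has at most $2g(A)/3$ gaps. We do not know the optimal bound for their number.

\begin{prob}
Does a normal surface singularity always have at most $(g(A)+1)/2$ gaps?
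\end{prob}

\end{document}
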